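\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacktriangleleft$}}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Volume growth and thresholds in random geometric graphs]{Volume growth and thresholds for spanning trees in random geometric graphs}
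\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the radius at which a given spanning tree appears in the random geometric graph $\cG(n,r,d)$ is governed by the growth of the balls of the tree.
For every tree, and every connected graph excluding a fixed minor, we prove upper and lower bounds on the threshold. They agree up to a constant factor unless the growth stays close to $R^d$ over many scales.
For arbitrary connected graphs, our bounds agree up to a polylogarithmic factor.
On both sides of the critical growth rate we obtain sharp thresholds.
Slowly growing trees appear at the connectivity threshold, while for quickly growing trees the sharp threshold is determined by the scaling limit or, when distances concentrate, by the typical distance.
We also find the sharp threshold for containing all planar graphs of bounded degree.
\end{abstract}

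\maketitle

\section{Introduction}

Place $n$ points independently and uniformly in $[0,1]^d$, and join two of them if their Euclidean distance is at most $r$.
This is the \emph{random geometric graph} $\cG(n,r,d)$, which goes back to Gilbert~\cite{Gil61} and is treated at length by Penrose~\cite{Pen03}.
It is a standard model of a wireless network with transmission range $r$, and one would like to know how large the range must be for the network to carry a prescribed spanning structure.
This paper relates the answer to a single feature of the structure, the sizes of its balls.

\subsection{Thresholds in random geometric graphs}

The dimension $d$ is fixed throughout, and \emph{a.a.s.}\ means with probability tending to $1$ as $n\to\infty$.
Given the $n$ random points and a graph $H$ on $n$ vertices, let $\tau(H)$ be the least $r$ for which $\cG(n,r,d)$ contains a copy of $H$.
A function $r^*$ is a \emph{threshold} for a sequence $(H_n)$ if $\tau(H_n)/r^*$ is bounded away from $0$ and $\infty$ in probability.
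It is a \emph{sharp threshold} if $\tau(H_n)/r^*\to1$ in probability.
General results~\cite{McC04,GRK05,Nar26} show that thresholds exist, but do not locate them.

Set $\rho\coloneqq(\log n/n)^{1/d}$.
The sharp threshold for connectivity is $r_c=\rho$ when $d=1$~\cite{GJ96}.
For $d\ge2$ it is $r_c=(2^{d-1}/(d\theta_d))^{1/d}\rho$, where $\theta_d$ is the volume of the unit ball~\cite{Pen03}.

\subsection{Spanning trees in random geometric graphs}

A spanning path has sharp threshold $r_c$~\cite{DMP07,BBKMW11,MPW11}.
Other trees need a far larger radius.
Espuny D\'iaz, Lichev, Mitsche and Wesolek~\cite{ELMW} considered \emph{balanced} trees, in which the number of children of a vertex depends only on its depth.
They proved that the sharp threshold is $\sqrt d/(2h)$ if the height is $h$ and the numbers of children lie between $2$ and $o(h/\log h)$.
They asked which properties of a tree determine its threshold, and for general conditions under which the sharp threshold is $\sqrt d/\diam(T)$.

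Anastos, Diskin, Ignasiak, Lichev and Sha~\cite{ADILS} confirmed a conjecture from~\cite{ELMW} by showing that $\sqrt d\log(\Delta-1)/(2\log n)$ is the sharp threshold for containing all spanning trees of maximum degree at most $\Delta$.
This identifies the hardest trees, but not the threshold of a given one.
They left open the corresponding sharp threshold for graphs of given genus.
More recently, Espuny D\'iaz~\cite{Esp26} studied high powers of grids in random geometric graphs and derived thresholds from known results on bandwidth.

There is a related literature on graph layout.
Feige~\cite{Fei00} proved that the bandwidth of a graph is within a polylogarithmic factor of a lower bound given by the sizes of its balls.
Vempala~\cite{Vem98} and Krauthgamer and Lee~\cite{KL07} studied embeddings into lattices of higher dimension, where the image need not fill a cube.
Filling a cube is a real constraint: by a theorem of Dymond, Kalu\v za and Kopeck\'a~\cite{DKK18}, even subsets of $\ZZ^2$ cannot always be mapped bijectively onto a square with bounded Lipschitz constant.

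\subsection{Main results}

Let $V_H(R)$ be the largest number of vertices in a ball of radius $R$ in an $n$-vertex graph $H$.
In a copy of $H$, such a ball must fit into a Euclidean ball of radius $rR$, which holds about $n(rR)^d$ points.
This suggests the quantities
\[
a_j(H)\coloneqq2^{-j}\Big(\frac{V_H(2^j)}{n}\Big)^{1/d},\qquad a(H)\coloneqq\max_{j\ge0}a_j(H),\qquad A(H)\coloneqq\Big(\sum_{j\ge0}a_j(H)^p\Big)^{1/p},
\]
where $p\coloneqq d/(d+1)$.

\begin{theorem}\label{thm:order}
Fix $d\ge1$. There are positive constants $c$, $C$ and $(C_t)_{t\ge1}$ such that a.a.s.\ the following hold for all connected graphs $H$ on $n$ vertices.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item $\tau(H)\ge c\,(a(H)+\rho)$.
\item If $H$ has no $K_t$ minor, in particular if $H$ is a tree, then $\tau(H)\le C_t\,(A(H)+\rho)$.
\item $\tau(H)\le C\big((\log n)^{2+1/d}A(H)+\rho\big)$.
\end{enumerate}
\end{theorem}

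Since $a_j(H)=2^{-j}$ once $2^j\ge n$, we always have $A(H)=O((\log n)^{1+1/d}a(H))$.
So Theorem~\ref{thm:order} locates the threshold of every connected graph up to a polylogarithmic factor.
For trees and minor-free graphs it gives the exact order whenever $A(H)=O(a(H)+\rho)$, for instance when the $a_j(H)$ decay geometrically on both sides of their maximum.
As an example, suppose that $V_H(R)=\Theta(R^\alpha)$ for $R$ up to the diameter.
Then the threshold is $\rho$ if $\alpha<d$, and $n^{-1/\alpha}$ if $\alpha>d$.
At the critical rate $\alpha=d$ we do not obtain the exact order; see Section~\ref{sec:critical}.

Away from the critical rate we can also find sharp thresholds.

\begin{theorem}\label{thm:slow}
Fix $d\ge2$, and let $T_n$ be trees on $n$ vertices with $A(T_n)=o(\rho)$.
This holds, for example, if $V_{T_n}(R)\le\eps_nR^\alpha\log n$ for all $R\ge1$, where $\alpha<d$ is fixed and $\eps_n\to0$.
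Then $r_c$ is a sharp threshold for $(T_n)$.
\end{theorem}

For the other side, let $\ell=\ell(n)\to\infty$.
We say that $n$-vertex graphs $H_n$ \emph{grow quickly up to scale $\ell$} if, for some constants $\alpha>d$ and $C$,
\begin{equation}\label{eq:fast}
V_{H_n}(R)\le Cn(R/\ell)^\alpha\qquad\text{for all }R\ge1.
\end{equation}
Graphs of bounded degree satisfy this for any $\ell=O(\log n)$, because their balls of radius $\eps\log n$ have at most $\sqrt n$ vertices when $\eps$ is small.
As usual, $n$ may range over any infinite set of integers.

\begin{theorem}\label{thm:fast}
Fix $d\ge1$, and let $T_n$ be trees on $n$ vertices which grow quickly up to scale $\ell$.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item If all but $o(n^2)$ pairs of vertices of $T_n$ are at distance $(1+o(1))\ell$, then $\sqrt d/\ell$ is a sharp threshold for $(T_n)$.
\item Suppose that $T_n$, with distances divided by $\ell$ and the uniform probability measure, converges in the Gromov--Hausdorff--Prokhorov sense to a compact space $(\cT,\mu)$.
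Let $L$ be the infimum of the Lipschitz constants of maps $\cT\to[0,1]^d$ which send $\mu$ to Lebesgue measure.
Then $0<L<\infty$, and $L/\ell$ is a sharp threshold for $(T_n)$.
\end{enumerate}
\end{theorem}

Part (i) answers the second question of~\cite{ELMW}: the sharp threshold is $\sqrt d/\diam(T_n)$ whenever the trees grow quickly up to their diameter and a typical pair of vertices is almost diametral.
It also removes the upper bound on the degrees from their sharp threshold for balanced trees.
Indeed, suppose that every internal vertex of a balanced tree of height $h$ has at least two children.
A ball of radius $h/4$ either lies within depth $3h/4$ or lies in a subtree rooted at depth at least $h/4$, so it has $O(2^{-h/4}n)$ vertices.
Moreover, typical distances are $(2-o(1))h$.

Finally, the same method extends the result of~\cite{ADILS} from trees to planar graphs, and settles their question for every fixed genus.

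\begin{theorem}\label{thm:planar}
Fix $d\ge1$, $g\ge0$ and $\Delta\ge3$.
Then $\sqrt d\log(\Delta-1)/(2\log n)$ is the sharp threshold for $\cG(n,r,d)$ to contain every $n$-vertex graph of Euler genus at most $g$ and maximum degree at most $\Delta$.
\end{theorem}

\subsection{Outline of proof}

All four theorems rest on one deterministic result, Theorem~\ref{thm:det}.
We build a Lipschitz map from $H$ to the cube by adding one perturbation at each dyadic scale.
As in~\cite{Rao99,KL07}, the perturbations come from partitions of $H$ into clusters.
Ours are designed so that every vertex is displaced according to exactly the same law, which makes the expected density of the image constant.
We then fix the perturbations scale by scale with the rounding method of Beck and Fiala~\cite{BF81}.
This changes the density by an amount proportional to the size of one cluster, with no loss from a union bound.

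If these changes are summable, a bi-Lipschitz map of Rivi\`ere and Ye~\cite{RY96} carries the resulting density to that of the random points, and Hall's theorem gives a bijection.
This combination of the Rivi\`ere--Ye map with Hall's theorem was used for random subsets of the lattice by Dymond~\cite{Dym20}.
For quickly growing graphs, we start from a map which is nearly optimal at the largest scale, and all later corrections are negligible.
For slowly growing trees, an additional step deals with the sparse regions of the point set.

\section{Auxiliary results}

Write $I\coloneqq[0,1]^d$, and let $|Q|$ denote the volume of a set $Q\subseteq I$.
Implicit constants depend only on $d$ unless stated otherwise.
For $f\colon V(H)\to\RR^d$, put $\Lip(f)\coloneqq\max_{uv\in E(H)}\|f(u)-f(v)\|$.
For a finite set $\cX\subseteq I$, let $G(\cX,r)$ be the graph joining the points of $\cX$ at distance at most $r$.

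The \emph{dyadic cubes of level $j$} have side $2^{-j}$ and partition $I$.
For a signed measure $\mu$ and a dyadic cube $Q$ with parent $Q'$, define
\[
\Delta_Q(\mu)\coloneqq\frac{\mu(Q)}{|Q|}-\frac{\mu(Q')}{|Q'|},\qquad
\disc_K(\mu)\coloneqq\sum_{j=1}^K\ \max_{Q\text{ of level }j}|\Delta_Q(\mu)|,\qquad\disc\coloneqq\disc_\infty.
\]
We identify a function with the measure having it as density, and a finite point set with its uniform probability measure.

Call a set $\cX$ of $n$ points \emph{regular} if every dyadic cube with $n|Q|\ge10\log n$ contains $n|Q|\pm3\sqrt{n|Q|\log n}$ of its points.
By Chernoff's bound~\cite[Corollary~2.3]{JLR} and a union bound, the vertex set of $\cG(n,r,d)$ is a.a.s.\ regular.
Regular sets converge weakly to Lebesgue measure as $n\to\infty$, and satisfy
\begin{align}
&\disc_K(\cX)=O\big((2^K\rho)^{d/2}\big)\quad\text{whenever }2^{-K}\ge10\rho,\label{eq:reg1}\\
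&\text{every Euclidean ball of radius $t$ contains $O(n(t+\rho)^d)$ points of $\cX$.}\label{eq:reg2}
\end{align}

We use the following consequence of the strong law for the $k$-connectivity threshold with $k$ of order $\log n$; see~\cite[Section~13.2]{Pen03} and~\cite{PYH}.

\begin{lemma}\label{lem:conn}
For $d\ge2$ and $\eps>0$ there is $\beta>0$ such that a.a.s.\ $\cG(n,(1+\eps)r_c,d)$ is $\lceil\beta\log n\rceil$-connected.
\end{lemma}

Let $m,b\ge1$.
A graph $H$ is \emph{$(m,b)$-decomposable} if, for every integer $R\ge1$, its vertex set can be partitioned into \emph{clusters} of diameter at most $bR$, and the clusters can be given $m$ colours so that distinct clusters of the same colour are at distance more than $R$.
All distances are measured in $H$.

\begin{lemma}\label{lem:dec}
Every tree is $(2,4)$-decomposable.
For every $t$ there are $m,b$ such that every $K_t$-minor-free graph is $(m,b)$-decomposable.
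Every $n$-vertex graph is $(O(\log n),O(\log n))$-decomposable.
\end{lemma}

\begin{proof}
Root the tree, and let layer $i$ consist of the vertices with depth in $[iR,(i+1)R)$.
Take layer $0$ as one cluster, and group the vertices of layer $i\ge1$ by their ancestor at depth $(i-1)R$.
Colour the clusters by the parity of $i$.
The second statement says that minor-free graphs have uniformly bounded Assouad--Nagata dimension~\cite{KPR93,OR15,Liu23}.
For the third, apply the low-diameter decomposition of Linial and Saks~\cite{LS93} to the $R$-th power of the graph.
\end{proof}

Next comes a version of the rounding argument of Beck and Fiala~\cite{BF81}; see also~\cite{BG81}.

\begin{lemma}\label{lem:round}
Consider finitely many independent random variables, each uniform on a compact cube and each given one of $m$ colours.
Let $y_1,\dots,y_n$ be continuous $\ell^1$-valued functions of these variables with $\|y_v\|_1\le w$.
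Suppose that each function depends on at most one variable of each colour, and that each variable affects at most $N$ functions.
Then some outcome satisfies $\|\sum_v(y_v-\EE y_v)\|_\infty\le3mNw$.
\end{lemma}

\begin{proof}
We fix the colours one at a time, each time averaging over the colours not yet treated.
Hence we may assume that $m=1$.
Up to a constant term, the sum is then $\sum_iY_i(\xi_i)$, where the $\xi_i$ are the variables and $\|Y_i\|_1\le W\coloneqq Nw$.
At the cost of a total error of at most $W$, we may replace each $\EE Y_i$ by a finite convex combination $\sum_xp_{i,x}Y_i(x)$.

Call a pair $(i,x)$ \emph{floating} if $0<p_{i,x}<1$, and suppose that there are $F>0$ floating pairs.
At most $F/2$ indices $i$ occur in them.
Call a coordinate \emph{active} if the absolute values of this coordinate of $Y_i(x)$, summed over the floating pairs, exceed $2W$.
Fewer than $F/2$ coordinates are active.
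So there is a non-zero direction in which we can vary the floating $p_{i,x}$ while preserving every sum $\sum_xp_{i,x}$ and every active coordinate of $\sum_{i,x}p_{i,x}Y_i(x)$.
Move in this direction until some pair stops floating, and repeat.
We end with a single value of $x$ for each $i$.
A coordinate changes only after it has become inactive, and then by at most $2W$ in total.
\end{proof}

We also need the following result of Rivi\`ere and Ye~\cite[Lemma~1]{RY96}, in the form stated in~\cite{Dym20}.
For $d=1$ it holds with a piecewise linear map.

\begin{lemma}\label{lem:RY}
Let $\alpha\in[1/4,3/4]$.
There is a homeomorphism $\Phi$ of $I$ which fixes the boundary pointwise and has the following properties.
Its Jacobian is a.e.\ equal to $2\alpha$ on $\{x_d\le1/2\}$ and to $2(1-\alpha)$ on $\{x_d\ge1/2\}$, and $\Phi-\mathrm{id}$ has Lipschitz constant $O(|1-2\alpha|)$.
\end{lemma}

\begin{corollary}\label{cor:RY}
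There is $c>0$ such that the following holds.
Let $\mu$ be a probability measure on $I$ with $\delta\coloneqq\disc_K(\mu)\le c$.
Then there is a homeomorphism $\Phi$ of $I$ such that $\Phi$ and $\Phi^{-1}$ are $(1+O(\delta))$-Lipschitz, and $|\Phi(Q)|=\mu(Q)$ for every dyadic cube $Q$ of level $K$.
\end{corollary}

\begin{proof}
Let $\delta_j$ be the $j$-th term of $\disc_K(\mu)$.
Pass from each level of dyadic cubes to the next by $d$ successive bisections.
This gives a binary tree of boxes of depth $dK$, on each of which $\mu$ has average density $1\pm\delta$.
If a box $B$ with halves $B'$ and $B''$ is bisected on the way to level $j$, then $\alpha\coloneqq\mu(B')/\mu(B)$ satisfies $|1-2\alpha|=O(\delta_j)$.
Apply Lemma~\ref{lem:RY} to $B$ after an affine change of variables.
The maps for the boxes of depth $i$ glue to a homeomorphism $\Phi_i$ of $I$ for which $\Phi_i-\mathrm{id}$ is $O(\delta_j)$-Lipschitz.

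Set $\Phi\coloneqq\Phi_0\circ\dots\circ\Phi_{dK-1}$. The Lipschitz bounds follow by multiplying.
Let $I=B_0\supset\dots\supset B_{dK}=Q$ be a chain of boxes.
The map $\Phi_i\circ\dots\circ\Phi_{dK-1}$ sends $Q$ into $B_i$, where $\Phi_{i-1}$ has Jacobian $2\mu(B_i)/\mu(B_{i-1})$.
Hence $\Phi$ has Jacobian $\mu(Q)/|Q|$ on $Q$.
\end{proof}

\section{Embedding graphs into point sets}

In this section we prove the deterministic theorem and deduce Theorem~\ref{thm:order}.
We begin by defining the smoothed image of a map.

Let $\varphi\colon\RR^d\to I$ replace each coordinate by its distance to $2\ZZ$.
This map is $1$-Lipschitz and is the identity on $I$.
It sends a vector which is uniform modulo $2\ZZ^d$ to a uniform point of $I$.
Let $U_0,U_1,\dots$ be independent, with $U_i$ uniform on $[-2^{-i},2^{-i}]^d$, and put $W_k\coloneqq\sum_{i\ge k}U_i$.
The characteristic function of $W_0$ decays faster than any power, so $W_0$ has a $C^\infty$ density $\omega$.
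This density is supported in $[-2,2]^d$ and is even in each coordinate.
Since $W_k$ is distributed as $2^{-k}W_0$, the density of $\varphi(x+W_k)$ is the restriction to $I$ of the smooth function
\[
P^k_x(y)\coloneqq2^{kd}\sum_{\sigma\in\{\pm1\}^d}\ \sum_{z\in2\ZZ^d}\omega\big(2^k(\sigma y+z-x)\big),
\]
where $\sigma y$ is the coordinatewise product.
We record four properties.
\begin{enumerate}[label=$(\mathrm{P}\arabic*)$]
\item\label{P1} The derivatives of $P^k_x$ of order $i$ are $O_i(2^{k(d+i)})$.
\item\label{P2} $P_x^k(y)=0$ unless $\|\varphi(y)-\varphi(x)\|_\infty\le2^{1-k}$.
\item\label{P3} $\EE P^{k+1}_{x+U_k}=P^k_x$.
\item\label{P4} $P^0_x\equiv1$ for all $x$, and $\int_IP^k_x\,dx\equiv1$ for all $k$.
\end{enumerate}
Here \ref{P4} holds because $U_0$ is uniform modulo $2\ZZ^d$ and the cubes $\sigma I+z$ tile $\RR^d$.
For a graph $H$ on $n$ vertices and $f\colon V(H)\to\RR^d$, define
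\[
\mu_k[f]\coloneqq\frac1n\sum_{v\in V(H)}P^k_{f(v)}.
\]

\begin{theorem}\label{thm:det}
There is $c=c(d)>0$ such that the following holds.
Let $H$ be an $(m,b)$-decomposable graph on $n$ vertices, let $\cX\subseteq I$ be a set of $n$ points, and let $f\colon V(H)\to I$.
Let $0\le k_0\le K$ and $R_{k_0},\dots,R_{K-1}\ge1$ be integers such that
\[
\delta\coloneqq\disc(\mu_{k_0}[f])+\disc_K(\cX)+\frac mn\sum_{k=k_0}^{K-1}2^{kd}V_H(2bR_k)\le c.
\]
Then there are a map $F\colon V(H)\to I$ and a bijection $\pi\colon V(H)\to\cX$ with
\[
\Lip(F)\le(1+O(\delta))\bigg(\Lip(f)+O\Big(m\sum_{k=k_0}^{K-1}\frac{2^{-k}}{R_k}\Big)\bigg)
\qquad\text{and}\qquad\max_v\|\pi(v)-F(v)\|=O(2^{-K}).
\]
In particular, $G(\cX,r)$ contains $H$ for some $r=\Lip(F)+O(2^{-K})$.
\end{theorem}

\begin{proof}
The main step passes from one scale to the next.

\begin{claim}\label{cl:step}
For all integers $k\ge0$ and $R\ge1$ and every $f'\colon V(H)\to\RR^d$, there is $g\colon V(H)\to\RR^d$ with
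\[
\Lip(g)=O\Big(\frac{m2^{-k}}R\Big)\qquad\text{and}\qquad\disc\big(\mu_{k+1}[f'+g]-\mu_k[f']\big)=O\Big(\frac{m2^{kd}V_H(2bR)}n\Big).
\]
\end{claim}

\begin{claimproof}
Put $s\coloneqq2^{-k}$, and take the coloured clusters of $H$ at scale $R$.
For each cluster $Z$, let
\[
\chi_Z(v)\coloneqq\max\{0,\,1-2\dist(v,Z)/R\}.
\]
The support of $\chi_Z$ has at most $V_H(2bR)$ vertices, and clusters of the same colour have disjoint supports.
Let the $\xi_Z$ be independent and uniform on $[0,2]^d$, and define
\[
\theta(v)\coloneqq\sum_Z\chi_Z(v)\xi_Z,\qquad g(v)\coloneqq s\big(2\varphi(\theta(v))-(1,\dots,1)\big).
\]
Across an edge, at most $2m$ of the functions $\chi_Z$ change, each by at most $2/R$.
So $\Lip(g)=O(ms/R)$ for every outcome.
The cluster containing $v$ has $\chi_Z(v)=1$, so $\theta(v)$ is uniform modulo $2\ZZ^d$ and $g(v)$ is distributed as $U_k$.
By \ref{P3},
\begin{equation}\label{eq:mart}
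\EE\mu_{k+1}[f'+g]=\mu_k[f'].
\end{equation}

To apply Lemma~\ref{lem:round}, we encode a smooth function $E$ on $\RR^d$ by a sequence $\cL E$ depending linearly on $E$.
For each dyadic cube $Q$ of level $k$, let $Q^*$ be the concentric cube of side $3s$.
Let $\psi_Q$ be a smooth function equal to $1$ on $Q$ and supported in the interior of $Q^*$, obtained from one fixed function by scaling and translation.
For $\nu\in\ZZ^d$, let $\widehat E_Q(\nu)$ be the $\nu$-th Fourier coefficient of $\psi_QE$ on $Q^*$, with respect to normalised measure.
The coordinates of $\cL E$ are
\begin{enumerate}[label=(\alph*)]
\item the numbers $s^d2^{(k-j)/2}\Delta_Q(E)$, for dyadic cubes $Q$ of level $j$ with $1\le j\le k$;
\item the real and imaginary parts of $s^d(1+\|\nu\|)^{d+2}\widehat E_Q(\nu)$, for $Q$ of level $k$ and $\nu\in\ZZ^d$.
\end{enumerate}

We first check that
\begin{equation}\label{eq:l1}
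\|\cL P^{k+1}_x\|_1=O(1)\qquad\text{for all }x\in\RR^d.
\end{equation}
By \ref{P2}, only $O(1)$ cubes of each level $j\le k$ contribute to (a), and each has $|\Delta_Q|\le2^{jd}$.
Their total is $O(\sum_{j\le k}2^{(k-j)(1/2-d)})=O(1)$.
Likewise, only $O(1)$ cubes contribute to (b).
By \ref{P1}, their Fourier coefficients are $O(s^{-d}(1+\|\nu\|)^{-2d-3})$, so they also contribute $O(1)$.
The same bounds show that $x\mapsto\cL P_x^{k+1}$ is continuous as a map into $\ell^1$.

In the other direction, every smooth $E$ satisfies
\begin{equation}\label{eq:linf}
\disc(E)=O\big(s^{-d}\|\cL E\|_\infty\big).
\end{equation}
Indeed, by (a), each level $j\le k$ contributes at most $2^{-(k-j)/2}s^{-d}\|\cL E\|_\infty$.
By (b) and termwise differentiation of the Fourier series, $\|\nabla E\|=O(s^{-d-1}\|\cL E\|_\infty)$ on $I$.
Each level $j>k$ contributes $O(2^{-j})$ times this bound, and $\sum_{j>k}2^{-j}=s$.

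Now apply Lemma~\ref{lem:round} to the functions $y_v\coloneqq\frac1n\cL P^{k+1}_{f'(v)+g(v)}$ of the variables $\xi_Z$, with $N=V_H(2bR)$.
By \eqref{eq:l1} we may take $w=O(1/n)$.
By \eqref{eq:mart}, some outcome makes $E\coloneqq\mu_{k+1}[f'+g]-\mu_k[f']$ satisfy $\|\cL E\|_\infty=O(mV_H(2bR)/n)$.
The claim follows from \eqref{eq:linf}.
\end{claimproof}

Starting from $f$, apply Claim~\ref{cl:step} for $k=k_0,\dots,K-1$ with $R=R_k$, adding $g$ to the current map each time.
We obtain a map $f^*$ with
\[
\Lip(f^*)\le\Lip(f)+O\Big(m\sum_k2^{-k}/R_k\Big)\qquad\text{and}\qquad\disc(\mu_K[f^*])=O(\delta).
\]
Let $\Phi$ and $\Psi$ be the maps given by Corollary~\ref{cor:RY} for $\mu_K[f^*]$ and for $\cX$, respectively.
Then $F\coloneqq\Psi^{-1}\circ\Phi\circ\varphi\circ f^*$ has the required Lipschitz constant.

It remains to find $\pi$.
Choose a vertex $v$ uniformly at random, and let $Q$ be the cube of level $K$ containing $\varphi(f^*(v)+W_K)$.
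Choose $z$ uniformly in $\Phi(Q)$, let $Q'$ be the cube of level $K$ containing $\Psi^{-1}(z)$, and choose $x$ uniformly in $\cX\cap Q'$.
Each cube $Q$ occurs with probability $|\Phi(Q)|$, so $z$ is uniform on $I$.
Each cube $Q'$ therefore occurs with probability $|\Psi(Q')|=|\cX\cap Q'|/n$, so $x$ is uniform on $\cX$.
Moreover, we always have $\|x-F(v)\|=O(2^{-K})$.
The joint law of $(v,x)$, multiplied by $n$, is a doubly stochastic matrix.
By Hall's theorem, its support contains a perfect matching, which we take as $\pi$.
\end{proof}

We now optimise the radii $R_k$.

\begin{corollary}\label{cor:A}
Let $H$ be an $(m,b)$-decomposable graph on $n$ vertices, and let $\cX$ be a regular set of $n$ points.
Then there are a map $F\colon V(H)\to I$ and a bijection $\pi\colon V(H)\to\cX$ with
\[
\Lip(F)=O\big(m^{1+1/d}bA(H)\big)\qquad\text{and}\qquad\max_v\|\pi(v)-F(v)\|=O\big(m^{1/d}bA(H)+\rho\big).
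\]
\end{corollary}

\begin{proof}
Write $A\coloneqq A(H)$ and $\alpha_j\coloneqq(a_j(H)/A)^p$, so that $\sum_j\alpha_j=1$.
Let $C_0$ be a large constant, and put $M\coloneqq C_0m^{1/d}$ and $t_j\coloneqq MA\alpha_j2^j$.
Then $t_j\to\infty$ as $j\to\infty$.
Since $(a_j(H)/A)^d=\alpha_j^{d+1}$, we have
\begin{equation}\label{eq:tj}
\frac{V_H(2^j)}{nt_j^d}=\frac{\alpha_j}{M^d}.
\end{equation}
Let $j_0$ be least with $2^{j_0}\ge2b$, so that $t_{j_0}\le4bMA$.
If $t_{j_0}+C_0\rho>1$, then a constant map $F$ and any $\pi$ will do.
Otherwise, let $K\ge0$ be largest with $2^{-K}\ge t_{j_0}+C_0\rho$.
For $0\le k<K$, let $j(k)\ge j_0$ be the largest $j$ with $t_j\le2^{-k}$, and put $R_k\coloneqq\lfloor2^{j(k)}/(2b)\rfloor\ge2^{j(k)}/(4b)$.

Every $k$ with $j(k)=j$ satisfies $t_j\le2^{-k}<t_{j+1}$.
Grouping the indices $k$ by the value of $j(k)$, summing geometric series and using \eqref{eq:tj}, we get
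\[
\frac mn\sum_k2^{kd}V_H(2bR_k)\le2m\sum_j\frac{\alpha_j}{M^d}=\frac2{C_0^d},
\qquad
\sum_k\frac{2^{-k}}{R_k}\le8b\sum_j\frac{t_{j+1}}{2^j}\le16bMA.
\]
Take $k_0=0$ and any constant map $f$, so that $\mu_0[f]\equiv1$ by \ref{P4}.
By \eqref{eq:reg1}, $\disc_K(\cX)=O(C_0^{-d/2})$.
So Theorem~\ref{thm:det} applies if $C_0$ is large enough, and it gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
A.a.s.\ the point set is regular and $\cG(n,r_c/2,d)$ is disconnected.
Assume both.
Parts (ii) and (iii) then follow from Corollary~\ref{cor:A} and Lemma~\ref{lem:dec}.
For (i), note first that $\tau(H)\ge r_c/2$ since $H$ is connected.
An embedding sends a ball of radius $2^j$ in $H$ into a Euclidean ball of radius $2^j\tau(H)$.
By \eqref{eq:reg2}, this gives $V_H(2^j)=O(n(2^j\tau(H))^d)$, that is, $a_j(H)=O(\tau(H))$.
\end{proof}

\section{Sharp thresholds}

\subsection{Slow growth}

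When $A(T)=o(\rho)$, Corollary~\ref{cor:A} gives a map $F$ whose edges have negligible length, but the matching $\pi$ may move points by a large multiple of $r_c$.
We repair this using a tessellation into small cells, in the spirit of the work on Hamiltonicity~\cite{DMP07,BBKMW11,MPW11}.

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Connectivity is necessary, so it suffices to embed $T=T_n$ at radius $(1+2\eps)r_c$ for any fixed $\eps\in(0,1)$.
In this proof, implicit constants may also depend on $\eps$.
Rescale space by the factor $1/\rho$.
Then $r_c$ is a constant and the point set $\cX$ has density $\Lambda\coloneqq\log n$.
Put $G\coloneqq G(\cX,(1+2\eps)r_c)$ and $G_1\coloneqq G(\cX,(1+\eps)r_c)$.
We may assume that $\cX$ is regular and, by Lemma~\ref{lem:conn}, that $G_1$ is $\lceil\beta\Lambda\rceil$-connected for a constant $\beta>0$.

By Corollary~\ref{cor:A}, there are a map $F$ and a bijection $\pi\colon V(T)\to\cX$ with $\Lip(F)=o(1)$ and $\|\pi(v)-F(v)\|=O(1)$ for all $v$.
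By \eqref{eq:reg2}, $F$ maps $O(\Lambda)$ vertices into any unit cube.
The hypothesis also gives $V_T(R)=o(\Lambda)$ for each fixed $R$.

\smallskip
\textbf{The graph of cells.}
Tessellate the cube into congruent cubic \emph{cells} of diameter between $\eps r_c/4$ and $\eps r_c/2$.
Each cell induces a clique in $G$.
Two cells are completely joined in $G$ if they touch, or if some edge of $G_1$ runs between them.

Call a cell \emph{poor} if it has fewer than half its expected number of points.
By Chernoff's bound, there is a constant $b_0$ such that any $b_0$ given cells are all poor with probability $O(n^{-2})$.
By a union bound, we may assume that every ball of radius $\Lambda$ meets fewer than $b_0$ poor cells.

Let $\eta>0$ be a sufficiently small constant, and call a cell \emph{dense} if it has at least $\eta\Lambda$ points.
We take $\eta$ so small that $b_0\eta<\beta$ and every cell which is not dense is poor.
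Let $\Gamma$ be the graph on the dense cells in which two cells are adjacent if they are completely joined in $G$.

\begin{claim}\label{cl:local}
For every constant $D$, any two dense cells at Euclidean distance at most $D$ are joined in $\Gamma$ by a path of length $O_D(1)$.
\end{claim}

\begin{claimproof}
Surround the two cells by $b_0$ disjoint concentric cubic shells.
Each shell is a union of cells of bounded size, thick enough that no edge of $G_1$ can jump over it.
One of the shells contains no poor cell.
The cells of this shell which lie in the cube induce a connected subgraph of $\Gamma$, because $d\ge2$.

Delete from $G_1$ the points of the non-dense cells enclosed by this shell.
Fewer than $b_0\eta\Lambda<\beta\Lambda$ points are deleted, so the remaining graph is connected.
Hence each of the two cells is joined to the shell by a path through enclosed dense cells.
The region involved contains $O_D(1)$ cells.
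\end{claimproof}

Every point has at least $\beta\Lambda$ neighbours in $G_1$, and these lie in $O(1)$ cells.
So every point is adjacent in $G$ to all other points of some cell with at least $\beta'\Lambda$ points, where $\beta'>0$ is a constant independent of $\eta$.
We take $\eta\le\beta'$ and \emph{assign} each point of a non-dense cell to such a cell.
Points of dense cells are assigned to their own cell.
For a dense cell $q$, let $x_q$ be the number of points it contains and $\kappa_q$ the number of points assigned to it.
Each cell receives $O(\eta\Lambda)$ outside points, so for small $\eta$ we have $x_q\le\kappa_q\le1.01x_q$.
Let $q(u)$ be the cell to which $\pi(u)$ is assigned. It is at distance $O(1)$ from $F(u)$.

\smallskip
\textbf{Cutting the tree.}
Let $t$ be a constant to be fixed below, and let $h\ge t+2$ be a much larger constant.
Root $T$ and cut it into \emph{pieces} from the top down, as follows.
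Given the top vertex $v$ of a piece, choose $j\in\{h,\dots,2h\}$ so as to minimise the number of descendants of $v$ at distances $j-1,\dots,j+t$ from $v$.
Call these descendants \emph{transit} vertices.
The descendants at distance less than $j$ form the piece of $v$, and those at distance exactly $j$ are the tops of new pieces.

By averaging, the number of transit vertices created by $v$ is at most $(t+2)/h$ times the number of its descendants within distance $3h$.
Every vertex is such a descendant for at most four tops.
For large $n$, all these descendants are mapped by $F$ to within distance $1$ of $F(v)$.
Hence $F$ maps $O(t\Lambda/h)$ transit vertices into any unit cube.

\smallskip
\textbf{Mapping the tree to the cells.}
Partition space into unit cubes.
For each such cube $Q$, let $V_Q$ be the union of the pieces whose top is mapped by $F$ into $Q$.
List the cells $q(u)$, for $u\in V_Q$, with multiplicity and with equal cells consecutive.
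Lay the pieces of $V_Q$ one after another along this list, and give each piece $P$ the cell $q_P$ found at its first position.
For every cell $q$, the total size of the pieces of $V_Q$ with $q_P=q$ then differs from $|\{u\in V_Q:q(u)=q\}|$ by at most $V_T(2h)=o(\Lambda)$.

If $P'$ is the piece above $P$, then $q_{P'}$ and $q_P$ are at distance $O(1)$, with a constant independent of $t$ and $h$.
By Claim~\ref{cl:local}, we can fix $t=O(1)$ so that there is always a sequence $q_{P'}=w_0,\dots,w_t=q_P$ whose consecutive terms are equal or adjacent in $\Gamma$.
For $u\in P$ at distance $i$ from the top of $P$, put $\phi(u)\coloneqq w_{\min\{i,t\}}$.
On the piece $P$ containing the root, put $\phi\coloneqq q_P$.
Then $\phi$ maps adjacent vertices to equal or adjacent cells.
If $u\in P$ is not a transit vertex, then $\phi$ takes the value $q_P$ on $u$ and on all its neighbours.

We have $|\phi^{-1}(q)|-\kappa_q=\sum_Qe_Q(q)$, where
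\[
e_Q(q)\coloneqq|\{u\in V_Q:\phi(u)=q\}|-|\{u\in V_Q:q(u)=q\}|.
\]
Each $e_Q$ sums to zero, is supported within distance $O(1)$ of $Q$, and satisfies $\sum_q|e_Q(q)|=O(\Lambda/h)$.

Let $W$ be a set of dense cells, and let $\partial W$ be the set of cells outside $W$ with a neighbour in $W$ in the graph $\Gamma$.
If $\sum_{q\in W}e_Q(q)\ne0$, then the support of $e_Q$ meets both $W$ and its complement.
In that case, by Claim~\ref{cl:local}, some cell of $\partial W$ is at distance $O(1)$ from $Q$.
Taking $h$ large, we conclude that
\begin{equation}\label{eq:hall}
|\phi^{-1}(W)|\le\sum_{q\in W}\kappa_q+\frac{\eta\Lambda}{100}|\partial W|.
\end{equation}
Similarly, each $\phi^{-1}(q)$ has at most $1.02x_q$ vertices, of which at most $0.01x_q$ are transit vertices.

\smallskip
\textbf{Completing the embedding.}
Split the non-transit vertices of $\phi^{-1}(q)$ by the parity of their depth, and let $J_q$ be the larger class.
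The set $J\coloneqq\bigcup_qJ_q$ is independent in $T$, since adjacent non-transit vertices have the same image under $\phi$.
At most $0.52x_q$ vertices of $\phi^{-1}(q)$ lie outside $J$, and we embed them arbitrarily into the cell $q$.
This respects all edges of $T-J$, and leaves at least $\eta\Lambda/3$ free points in every dense cell.

All neighbours of a vertex of $J_q$ now lie in $q$.
Such a vertex may therefore use any free point which is assigned to $q$ or lies in a cell adjacent to $q$ in $\Gamma$.
Let $W$ be a set of dense cells.
The number of free points available to $\bigcup_{q\in W}J_q$ is at least
\[
\sum_{q\in W}\kappa_q-|\phi^{-1}(W)\setminus J|+\frac{\eta\Lambda}3|\partial W|,
\]
which by \eqref{eq:hall} is at least $\sum_{q\in W}|J_q|$.
By Hall's theorem, we can embed $J$ as well.
\end{proof}

\subsection{Fast growth}

We say that maps $f_n\colon V(H_n)\to I$ \emph{equidistribute} if the law of $f_n(v)$, for a uniformly random vertex $v$, converges weakly to Lebesgue measure.
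Embeddings into regular point sets equidistribute.
The next theorem provides a converse: for quickly growing graphs, any equidistributing maps can be turned into spanning embeddings at no asymptotic cost.

\begin{theorem}\label{thm:exact}
Fix $m$, $b$ and $L>0$.
Let $H_n$ be $(m,b)$-decomposable graphs on $n$ vertices which grow quickly up to scale $\ell$, and let $\cX_n$ be regular sets of $n$ points.
Suppose that there are equidistributing maps $f_n\colon V(H_n)\to I$ with $\Lip(f_n)\le(L+o(1))/\ell$.
Then $G(\cX_n,r)$ contains $H_n$ for some $r=(L+o(1))/\ell$.
\end{theorem}

\begin{proof}
Here implicit constants may depend on $m$, $b$, $L$ and the constants in \eqref{eq:fast}.
Fix $\lambda\in(d/\alpha,1)$ and a small $\gamma>0$.
Let $k_0$ be a large constant, let $K$ be largest with $2^{-K}\ge\gamma/\ell$, and put $R_k\coloneqq\lceil\ell2^{-\lambda k}\rceil$.
For large $n$ and $k<K$ we have $\ell2^{-\lambda k}\ge1$, so $R_k\le2\ell2^{-\lambda k}$.
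By \eqref{eq:fast},
\[
\frac mn\sum_{k=k_0}^{K-1}2^{kd}V_{H_n}(2bR_k)=O\big(2^{-(\lambda\alpha-d)k_0}\big),
\qquad
\sum_{k=k_0}^{K-1}\frac{2^{-k}}{R_k}=O\Big(\frac{2^{-(1-\lambda)k_0}}{\ell}\Big).
\]
We fix $k_0$ so that these sums are at most $\gamma$ and $\gamma/\ell$, respectively.

Taking $R=1$ in \eqref{eq:fast} gives $\ell=O(n^{1/\alpha})$.
Hence $2^K\rho\to0$, and $\disc_K(\cX_n)\to0$ by \eqref{eq:reg1}.
The function $(x,y)\mapsto P^{k_0}_x(y)$ is smooth and does not depend on $n$.
Equidistribution and \ref{P4} therefore imply that $\nabla\mu_{k_0}[f_n]\to0$ uniformly on $I$, and so $\disc(\mu_{k_0}[f_n])\to0$.
Theorem~\ref{thm:det} now embeds $H_n$ at radius at most $(L+O(\gamma))/\ell$ for all large $n$.
Since $\gamma$ was arbitrary, the theorem follows.
\end{proof}

One way to obtain equidistributing maps is to place a separator at the centre of the cube, as is done for trees in~\cite{ADILS}.

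\begin{corollary}\label{cor:sep}
Fix $m$, $b$ and $\zeta>0$.
Let $H_n$ be $(m,b)$-decomposable graphs on $n$ vertices which grow quickly up to scale $\ell$, and let $\cX_n$ be regular sets of $n$ points.
Suppose that there are sets $S\subseteq V(H_n)$ such that every component of $H_n-S$ has $o(n)$ vertices, and all but $o(n)$ vertices are at distance at least $\zeta\ell$ from $S$.
Then $G(\cX_n,r)$ contains $H_n$ for some $r=(1+o(1))\sqrt d/(2\zeta\ell)$.
\end{corollary}

\begin{proof}
Since the components of $H_n-S$ are small, we can greedily give each component $U$ a point $x_U\in I$ so that $\frac1n\sum_U|U|\delta_{x_U}$ converges weakly to Lebesgue measure.
Let $z$ be the centre of $I$.
Map $S$ to $z$, and map $v\in U$ to
\[
z+(x_U-z)\min\{1,\dist(v,S)/(\zeta\ell)\}.
\]
These maps equidistribute and have Lipschitz constant at most $\sqrt d/(2\zeta\ell)$, so Theorem~\ref{thm:exact} applies.
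\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
We may assume that the point sets are regular. We start with (i).
Fix a small $\gamma>0$.
A positive proportion of the pairs of points are at distance at least $\sqrt d-\gamma$.
Under any embedding, one such pair is the image of two vertices at distance $(1+o(1))\ell$.
Thus $\tau(T_n)\ge(\sqrt d-\gamma-o(1))/\ell$.

For the upper bound, root $T_n$ at a vertex whose removal leaves components with at most $n/2$ vertices.
The vertices of depth at most $(1/2-\gamma)\ell$ are pairwise within distance $(1-2\gamma)\ell$, so there are $o(n)$ of them.
A vertex of depth at least $(1/2+2\gamma)\ell$ is therefore at distance at least $(1+\gamma)\ell$ from $n/2-o(n)$ vertices, so there are also only $o(n)$ such vertices.

Let $S$ be the set of vertices of depth at most $3\gamma\ell$.
Two vertices of depth less than $(1/2+2\gamma)\ell$ in the same component of $T_n-S$ are within distance $(1-2\gamma)\ell$.
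Hence every component has $o(n)$ vertices.
Corollary~\ref{cor:sep} applies with $\zeta=1/2-4\gamma$, and letting $\gamma\to0$ proves (i).

For (ii), we may regard $\cT$ and the rescaled trees as subsets of one compact metric space.
In this space, the trees converge to $\cT$ in the Hausdorff distance and their measures converge weakly to $\mu$.

Suppose that, along a subsequence, $T_n$ embeds in a regular set at radius at most $L'/\ell$.
The embeddings are $L'$-Lipschitz in the rescaled metrics, and they equidistribute.
Extend them coordinatewise to uniformly Lipschitz maps on the ambient space.
By the Arzel\`a--Ascoli theorem, a further subsequence converges uniformly.
The restriction of the limit to $\cT$ is $L'$-Lipschitz and sends $\mu$ to Lebesgue measure, so $L\le L'$.
This proves the lower bound.
It also shows that $L<\infty$, because \eqref{eq:fast} gives $A(T_n)=O(1/\ell)$ and $\rho=o(1/\ell)$, so that Corollary~\ref{cor:A} provides such embeddings.
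Clearly $L\ge\sqrt d/\diam(\cT)>0$.

Conversely, let $f\colon\cT\to I$ be $L'$-Lipschitz and send $\mu$ to Lebesgue measure.
Choose positive numbers $\eps_n\to0$ such that every vertex $v$ of $T_n$ is within distance $\eps_n$ of some $x_v\in\cT$.
Root $T_n$, and let $v^{(i)}$ denote the $i$-th ancestor of $v$, where the root is its own parent.
With $R\coloneqq\lceil\ell\sqrt{\eps_n}\rceil$, define
\[
f_n(v)\coloneqq\frac1R\sum_{i=0}^{R-1}f(x_{v^{(i)}}).
\]
Since $R=o(\ell)$, we have $f_n(v)-f(x_v)\to0$ uniformly, so these maps equidistribute.
Moreover,
\[
\|f_n(v)-f_n(v^{(1)})\|=\frac{\|f(x_v)-f(x_{v^{(R)}})\|}R\le\frac{L'(R/\ell+2\eps_n)}R=\frac{L'+o(1)}\ell.
\]
Theorem~\ref{thm:exact} gives $\tau(T_n)\le(L'+o(1))/\ell$, and $L'$ can be taken arbitrarily close to $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Trees are planar, so the lower bound follows from~\cite{ADILS}.
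For the upper bound, put $\ell\coloneqq\log n/\log(\Delta-1)$.
It suffices to show that, for any graphs $H_n$ in the class and any regular sets $\cX_n$, the graph $H_n$ embeds at radius $(1+o(1))\sqrt d/(2\ell)$.
The graphs $H_n$ exclude a fixed minor and have bounded degree.
So they are $(m,b)$-decomposable for fixed $m,b$, and they grow quickly up to scale $\ell$.

Dujmovi\'c, Morin and Wood~\cite{DMW17} proved that graphs of Euler genus $g$ have layered treewidth at most $2g+3$.
Thus $V(H_n)$ can be partitioned into layers such that every edge joins equal or consecutive layers, and any $w$ consecutive layers induce a graph of treewidth less than $(2g+3)w$.
Take $w\coloneqq\lceil\ell^2\rceil$.
By averaging, there is a residue class modulo $w$ such that the layers with index within $\ell$ of this class contain $O(n/\ell)$ vertices in total.
Let $S_1$ be the union of the layers in this class.

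The graph $H_n-S_1$ has treewidth $O_g(\ell^2)$.
Hence it has a set $S_2$ of $O_g(\ell^3)$ vertices whose removal leaves components with at most $n/\ell$ vertices.
For fixed $\gamma\in(0,1)$, the number of vertices within distance $(1-\gamma)\ell$ of $S_2$ is $O_{g,\Delta}(\ell^3n^{1-\gamma})=o(n)$.
Apply Corollary~\ref{cor:sep} with $S=S_1\cup S_2$ and $\zeta=1-\gamma$, and let $\gamma\to0$.
\end{proof}

\section{Extensions and concluding remarks}

\subsection{Other norms}

The proofs of Theorems~\ref{thm:order}, \ref{thm:fast} and~\ref{thm:planar} apply when distances in the cube are measured in any $\ell_q$ norm.
The diameter $\sqrt d$ is then replaced by $d^{1/q}$, and Lipschitz constants are taken with respect to that norm.

\subsection{Critical growth}\label{sec:critical}

When many of the numbers $a_j(T)$ are comparable to their maximum, Theorem~\ref{thm:order} leaves a gap of up to $O((\log n)^{1+1/d})$ for trees.
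In one dimension, the sizes of balls are not enough to determine the bandwidth of a tree up to a constant factor~\cite{CS89}.
In higher dimensions, paths can be routed around dense regions, and we expect the gap to disappear.
Our method does not show this, since it pays for the density error of every scale separately.

\begin{conjecture}
For every $d\ge2$ there is $C$ such that a.a.s.\ $\tau(T)\le C(a(T)+\rho)$ for all trees $T$ on $n$ vertices.
\end{conjecture}

\subsection{Intermediate scales}

Theorem~\ref{thm:slow} covers trees whose obstructions are all weaker than connectivity, and Theorem~\ref{thm:fast} covers trees whose main obstruction lives at the scale of the whole cube.
In between lie trees such as a long path with a large binary tree attached to each vertex.
For these, Theorem~\ref{thm:order} gives the order of the threshold, but the constant should depend on how well the bushes can be packed together.

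\begin{problem}
Determine the sharp threshold for trees with $A(T)=O(a(T))$ and $a(T)/\rho\to\infty$ when the maximum of $a_j(T)$ is attained at a scale $2^j$ with $2^ja(T)\to0$.
\end{problem}

\end{document}
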